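# The genus zero Gromov–Witten axioms are local

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Castellano's theorem that the genus zero Gromov–Witten invariants of a closed symplectic manifold, defined by Kuranishi atlases, satisfy the Kontsevich–Manin axioms. We embed the moduli space in a space that is locally a finite union of manifolds of one dimension, modulo a finite group. Top-degree Borel–Moore classes on such a space form a sheaf, so each axiom can be checked on one local manifold at a time.

## 1. Statement and context

Let $(M^{2n},\omega)$ be a closed symplectic manifold with a tame almost complex structure $J$. Let $X=X_{A,k}$ be the compact space of genus zero stable $J$-holomorphic maps of class $A$ with $k$ marked points, and put $d=2n+2c_1(A)+2k-6$. Write $\overline{\mathcal M}_k$ for genus zero Deligne–Mumford space, with $\overline{\mathcal M}_2$ a point. Let $\pi_k:\overline{\mathcal M}_k\to\overline{\mathcal M}_{k-1}$ forget the last point. Coefficients are rational.

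A virtual class $[X]\in\check H_d(X)$ defines invariants through the evaluation and stabilization maps:

$$\sigma_{A,k}=(\mathrm{ev}\times\mathrm{st})_*[X],\qquad GW_{A,k}(c_1,\dots,c_k;\beta)=\langle \mathrm{PD}c_1\times\dots\times \mathrm{PD}c_k\times \mathrm{PD}\beta,\ \sigma_{A,k}\rangle .$$

**Theorem** (Castellano [Ca2, Theorem 1.1.4]). *For $k\ge3$, the invariants defined by Kuranishi atlases satisfy the following axioms.*

1. **Effective.** If $\omega(A)<0$, then $GW_{A,k}=0$.
2. **Symmetry.** For a permutation $\tau$, $GW_{A,k}(c_{\tau(1)},\dots,c_{\tau(k)};\tau_*\beta)=\varepsilon\, GW_{A,k}(c_1,\dots,c_k;\beta)$, where $\varepsilon$ is the Koszul sign.
3. **Grading.** If $GW_{A,k}(c_1,\dots,c_k;\beta)\neq0$, then $\sum(2n-\deg c_i)-\deg\beta=2n+2c_1(A)$.
4. **Homology.** $GW_{A,k}$ is the intersection pairing with a class in $H_d(M^k\times\overline{\mathcal M}_k)$.
5. **Zero.** $GW_{0,k}(c_1,\dots,c_k;\beta)$ vanishes if $\deg\beta>0$, and equals $c_1\cap\dots\cap c_k$ if $\beta=[\mathrm{pt}]$.
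6. **Fundamental class.** For $k\geq4$,
$$GW_{A,k}(c_1,\dots,c_{k-1},[M];\beta)=GW_{A,k-1}(c_1,\dots,c_{k-1};\pi_{k*}\beta).$$
For $k=3$ and $A\ne0$, the left side vanishes.
7. **Divisor.** If $(A,k)\ne(0,3)$ and $\deg c_k=2n-2$, then
$$GW_{A,k}(c_1,\dots,c_k;\mathrm{PD}\,\pi_k^*\,\mathrm{PD}\beta)=(c_k\cdot A)\,GW_{A,k-1}(c_1,\dots,c_{k-1};\beta).$$
8. **Splitting.** Let $\{1,\dots,k\}=S_0\sqcup S_1$ with $k_i=|S_i|\ge2$, and let $\iota:\overline{\mathcal M}_{k_0+1}\times\overline{\mathcal M}_{k_1+1}\to\overline{\mathcal M}_k$ be the clutching map. Let $(h_r)$ be a basis of $H_*(M)$, let $(\eta^{rs})$ be the inverse of $(h_r\cdot h_s)$, and let $\varepsilon$ be the Koszul sign of the partition. Then
$$GW_{A,k}(c;\iota_*(\beta_0\times\beta_1))=\varepsilon\sum_{A_0+A_1=A}\sum_{r,s}GW_{A_0,k_0+1}(c_{S_0},h_r;\beta_0)\,\eta^{rs}\,GW_{A_1,k_1+1}(h_s,c_{S_1};\beta_1).$$

**Previous proofs.** The axioms are due to Kontsevich and Manin [KM]. Fukaya and Ono [FO] proved all but Homology using Kuranishi structures, and Schmaltz [Sc] proved them using polyfolds. Castellano uses a $C^1$ gluing theorem [Ca1] and develops relative versions of the taming, reduction and inductive perturbation of McDuff and Wehrheim [MW].

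The simplest proof I know is Hirschi's [Hi]; see also [AMS2]. It works in all genera, for invariants defined by global Kuranishi charts [AMS1, HS]. These charts require a polarization, projective framings of the domains, a vanishing theorem for obstructions, quotients by compact Lie groups, and equivalences between charts. That proof does not treat the atlas invariants.

**What is new.** The proof below uses the same gluing theorem as [HS] and none of those constructions. It needs no Sard theorem and no differentiability in the gluing parameters. Sections 3–5 construct a virtual class and prove the axioms. Section 6 shows that every Gromov–Witten Kuranishi atlas yields the same invariants. Existence, independence of choices, the axioms and the comparison all come from one elementary fact, Lemma 1. Only definitions are taken from [Ca2].

Several ideas are borrowed. Cutting off finite-dimensional obstruction spaces goes back to Ruan [Ru], and sums of multivalued perturbations appear in [CMS]. McDuff [Mc2] defined the virtual class by a Thom class on a branched manifold, and sketched a construction by cutoffs in the polyfold setting. Sheaves on $X$ are central to [Pa], and top-degree classes are determined off codimension two in [IP].

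## 2. Background

### 2.1 Homology

For a locally compact Hausdorff space $Y$, let $H_j(Y)=H^j_c(Y)^*$ be Borel–Moore homology [Br]. For compact metrizable $Y$ this is Čech homology. Classes restrict to open sets and push forward under proper maps. Oriented topological manifolds have fundamental classes.

Let $f:Y\to N$ be continuous, and let $L\subset N$ be a closed cooriented submanifold of even codimension $c$. Cap product with the pulled-back Thom class gives
$$f_L^!:H_j(Y)\to H_{j-c}(f^{-1}L).$$
We write $f^!$ when $L$ is the origin of a vector space. These maps commute with one another and with restrictions, proper pushforwards and products. They are unchanged by homotopies of $f$ that keep $f^{-1}L$ fixed. If $Y$ is an oriented manifold and $f$ is locally a coordinate projection, then $f_L^![Y]=[f^{-1}L]$.

Dimension means rational cohomological dimension. The condition $\dim\le\delta$ is local. It passes to closed subsets, finite closed unions and quotients by finite groups. For a proper map $Y'\to Y$ with fibres of dimension at most $2$, we have $\dim Y'\le\dim Y+2$.

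**Lemma 1.** *Suppose $\dim Y\le\delta$. Then $U\mapsto H_\delta(U)$ is a sheaf on $Y$. A class in $H_\delta(Y)$ is determined by its restriction to the complement of any closed set $K$ of dimension less than $\delta$.*

*Proof.* Since $H_c^{\delta+1}$ vanishes on open sets, Mayer–Vietoris gives an exact sequence
$$H^\delta_c(U\cap V)\to H^\delta_c(U)\oplus H^\delta_c(V)\to H^\delta_c(U\cup V)\to0.$$
Also, $H^\delta_c$ commutes with directed unions, and $H_c^\delta(Y\setminus K)\to H^\delta_c(Y)$ is onto because $H^\delta_c(K)=0$. Now dualize. ∎

### 2.2 Smooth stable maps

Let $\mathcal C_m=\overline{\mathcal M}_{m+1}$ be the universal curve over $\overline{\mathcal M}_m$, with fibres $C_b$ and a Kähler form $\omega_m$. A tuple $\mathbf p$ of $m\geq3$ distinct smooth points on a nodal genus zero curve $C$ gives a map $\phi_{\mathbf p}:C\to\mathcal C_m$. It stabilizes $(C,\mathbf p)$ and includes the result as a fibre. This map is holomorphic in families.

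Consider triples $y=(C,z,v)$, where $(C,z)$ is a $k$-pointed nodal genus zero curve and $v:C\to M$ is continuous, smooth on components, and of class $A$. A *slice* is a smooth point $w\in C$ together with a germ $Q$ of a codimension two submanifold through $v(w)$, transverse to $v$ at $w$. Call $y$ *stable* if some system of slices $(w_j,Q_j)$ makes $(C,z,w)$ stable. Let $\mathcal Z$ be the set of isomorphism classes of stable triples.

Given such a system, a *chart* $\mathcal N_y$ consists of the pairs $(b,\ v':C_b\to M)$ near $y$ with $v'(w_j)\in Q_j$. Convergence means Hausdorff convergence of graphs together with $C^\infty$ convergence away from the nodes.

Every slice continues uniquely to nearby maps, by the implicit function theorem. Hence the maps $\phi_{z,w}$ identify the germs of charts given by different systems. This defines a topology on $\mathcal Z$ and an action of $G_y=\mathrm{Aut}(y)$ on the germ of $\mathcal N_y$. The next lemma is standard.

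**Lemma 2.** *The space $\mathcal Z$ is Hausdorff and $G_y$ is finite. In a small invariant chart $\mathcal N_y$, the isomorphisms between maps are exactly those given by $G_y$.*

*Proof.* Suppose $y_i\to y$ in $\mathcal N_y$, $y'_i\to y'$ in $\mathcal N_{y'}$, and $g_i:y_i\to y_i'$ are isomorphisms. Their graphs are holomorphic curves of bounded area in $\mathcal C_m\times\mathcal C_{m'}$. A subsequence converges to a $k$-pointed stable map $(h,h'):\hat C\to C\times C'$, and $vh=v'h'$.

By uniqueness of Gromov limits, $h$ and $h'$ are successive contractions of unstable components. Thus $y$ and $y'$ are both the stabilization of $vh$. So $h'=gh$ for an isomorphism $g:y\to y'$.

The points $g_i^{-1}(w'_j)$ converge to $g^{-1}(w_j')$ and map into $Q_j'$. They are therefore the continuations of these slices, so $g_i$ is induced by $g$ for large $i$. This proves all three assertions; for finiteness, take $y_i=y_i'=y$. ∎

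The compact space $X$ is a subspace of $\mathcal Z$, and ev and st extend continuously to $\mathcal Z$.

### 2.3 Gluing

Let $D_f$ denote the linearized Cauchy–Riemann operator on a fixed domain, acting on sections that are continuous across the nodes. Our analytic inputs are Gromov compactness, elliptic regularity, unique continuation, and the following theorem.

**Gluing theorem** ([Sw, Theorem 3.5]; for openness and orientations, [Pa, Appendix B]). *Let $f_0:C_{b_0}\to N$ be a pseudoholomorphic map to an almost complex manifold, with $D_{f_0}$ onto.*

- *The pseudoholomorphic pairs $(b,f)$ with graph near that of $f_0$ are parametrized homeomorphically as $(b,f_{b,\theta})$, with $(b,\theta)$ near $(b_0,0)$ in $\overline{\mathcal M}_m\times\ker D_{f_0}$.*
- *Away from the nodes, $f_{b,\theta}(\zeta)$ is smooth in $(\theta,\zeta)$, with derivatives continuous in all variables.*
- *Each $D_{f_{b,\theta}}$ is onto, and $\partial_\theta$ identifies its kernel with $\ker D_{f_0}$, preserving the canonical orientations.*

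## 3. Branches

Fix $x=(C,z,u)\in X$, with linearized operator $D_x$. A *frame* at $x$ is a tuple $\mathbf p$ of $m\ge3$ distinct points, each either a marked point or a slice. It continues to all $y=(C_y,z,v)$ near $x$, and we set

$$F[\mathbf p](y)=\int_{C_y}F(\phi_{\mathbf p},v)\,\phi_{\mathbf p}^*\omega_m,\qquad \lambda[\mathbf p](y)=\lambda(\phi_{\mathbf p},v)\circ d\phi_{\mathbf p}.$$

Here $F$ is a smooth function on $\mathcal C_m\times M$ that vanishes near $\phi_{\mathbf p}(\text{nodes of }C)\times M$. The term $\lambda$ is a smooth field of antilinear maps $T\mathcal C_m\to TM$ over $\mathcal C_m\times M$. An *admissible function* is a smooth function of finitely many expressions $F[\mathbf p]$.

Let $E$ be an oriented vector space of even dimension. A *branch* at $x$ is the germ of an expression
$$\nu(e,y)=\sum_{j=1}^r\ell_j(e)\,\chi_j(y)\,\lambda_j[\mathbf p_j](y),\qquad \ell_j\in E^*,\quad \chi_j\text{ admissible}.$$
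It is *regular* if $(e,\xi)\mapsto D_x\xi-\nu(e,x)$ is onto. It is *very regular* if this remains true when $\xi$ is required to vanish at the marked points. Its solution set is the closed subset
$$T_\nu=\{(e,y):\bar\partial_Jv=\nu(e,y)\}\subset E\times\mathcal N_x .$$

Take a minimal system of slices for $\mathcal N_x$. Let $B$ be a small neighbourhood of $[C,z,w]$ in Deligne–Mumford space, and put $\delta=d+\dim E$.

**Proposition 3.** *Let $\nu$ be regular.*

(a) *Near $(0,x)$, the space $T_\nu$ is a canonically oriented $\delta$-manifold, homeomorphic over $B$ to a product $B\times\mathbb R^l$.*

(b) *The parameter $e$, the evaluation maps and all admissible functions are fibrewise $C^1$, with derivatives continuous on $T_\nu$. The fibre tangent space at $(0,x)$ is the kernel of*
$$(e,\xi)\longmapsto\big(D_x\xi-\nu(e,x),\ (\xi(w_j)\bmod TQ_j)_j\big).\tag{1}$$

(c) *Being regular and being very regular are open conditions on $X$.*

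*Proof.* Embed the target of each $\phi_{\mathbf p_j}$ in a product of spheres by cross ratios [MS, Appendix D], and extend $\lambda_j$ to that product. Let $R$ be the product of all these spheres with $\mathbb C^r$. Put $\Lambda=\sum t_j\lambda_j$ on $R\times M$, where $t\in\mathbb C^r$. Then $T_\nu$ is defined by the following equations for $e$, $v$ and a holomorphic map $\psi:C_b\to R$:

$$\bar\partial_Jv=\Lambda(\psi,v)\circ d\psi,\qquad \psi=\big((\ell_j(e)\chi_j(y))_j,\ (\phi_{\mathbf p_j})_j\big),\qquad v(w_j)\in Q_j.$$

By Gromov's graph trick, the first equation says that $(\psi,v)$ is pseudoholomorphic for the structure $(\zeta,\xi)\mapsto(i\zeta,J\xi+2\Lambda(i\zeta))$.

Each component of $\psi$ is constant or has degree one, so it is freely determined by its values at one or three suitable points. Write $\mathrm{val}(\psi)$ for these values. The second equation thus amounts to finitely many equations on $\mathrm{val}(\psi)$.

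The linear map $\dot\psi\mapsto(\bar\partial\dot\psi,\mathrm{val}\,\dot\psi)$ is an isomorphism. Eliminating $\dot\psi$ reduces the linearization of the whole system at $(0,x)$, with $b$ fixed, to (1). The first component of (1) is onto by regularity. Since the slices are minimal, the sections $du(\zeta)\in\ker D_x$ given by infinitesimal automorphisms of $(C,z)$ realize every value of the second component. So (1) is onto.

Hence the gluing theorem applies to the first equation. The other equations are fibrewise $C^1$ and fibrewise transverse. The finite-dimensional implicit function theorem, with parameter $b$, gives the product chart and (b). Riemann–Roch gives the dimension.

Surjectivity persists at nearby points of $X$, where the same elimination applies. This gives (c), since very regularity adds only that ev is a fibrewise submersion.

Orient $T_\nu$ as a transverse zero set. For this use the orientation of $E$, the canonical orientation in the gluing theorem, the complex orientations of $B$ and $R$, and the coorientation of $Q_j$ by $dv$. Over smooth domains this is the usual orientation. Namely, the parametrized solutions are oriented by deforming their linearization, a Cauchy–Riemann operator plus compact terms, to a complex linear one, and $T_\nu$ has the quotient orientation by $PSL_2(\mathbb C)$. This description involves neither the chart nor the formula for $\nu$. Smooth domains are dense, so the orientation is canonical. ∎

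We will set parameters to zero, add a marked point, and form fibre products over $M$. Each operation changes the linearized problem by an oriented even-dimensional parameter space or a complex vector space. Each therefore respects the orientations.

## 4. The virtual class

A *perturbation* $P$ with parameter space $E$ assigns to each $x\in X$ a $G_x$-invariant formal combination of branches
$$P_x=\sum m_\nu[\nu],\qquad m_\nu\in\mathbb Q_{>0},\quad \sum m_\nu=1.$$
We require that for $x'$ near $x$, the combination $P_{x'}$ is obtained by taking germs at $x'$. We call $P$ (very) regular if all its branches are. The sum $P+P'$ has parameter space $E\oplus E'$ and branches $\nu(e,y)+\nu'(e',y)$, with weights $m_\nu m'_{\nu'}$.

A section of a sheaf over a compact subset of a Hausdorff space extends to a neighbourhood, uniquely up to shrinking [KS, Proposition 2.5.1]. Apply this to the sheaf on $\mathcal Z$ of invariant formal combinations of germs. It shows that $P$ extends to a neighbourhood of $X$. The same holds for a function specified by its germs along $X$.

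**Lemma 4.** (a) *Let $O\subset X$ be open and $x_0\in O$. There is a function $\chi\ge0$ near $X$, admissible at each point of $X$, such that $\chi(x_0)>0$ and its germs along $X$ vanish outside a compact subset of $O$.*

(b) *Very regular perturbations exist.*

*Proof.* Use the frame $\mathbf p=(z,w)$ of a chart at $x_0=(C,z,u)$, and view $C$ as a fibre of $\mathcal C_m$. Let $N\subset \mathcal C_m$ be a closed neighbourhood of all nodes and marked points, containing no component of $C$. Choose $F\ge0$ whose zero set is $\mathrm{graph}(u)\cup(N\times M)$.

If $y$ is holomorphic, near $x_0$, and $F[\mathbf p](y)=0$, then $y$ has domain $C$ and agrees with $u$ off $N$. By unique continuation, $y=x_0$.

Let $K$ be a small compact invariant neighbourhood of $x_0$ among the holomorphic maps in $\mathcal N_{x_0}$. Then $F[\mathbf p]$ has a positive lower bound on the frontier of $K$. Choose a smooth $h\geq0$ with $h(0)=1$, supported strictly below this bound.

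By Lemma 2, each $x$ in the image of $K$ inherits $|G_{x_0}|$ frames $\mathbf p$ from the chart. Sum $h(F[\mathbf p])$ over these frames and extend by zero. This proves (a).

Forms supported away from the nodes are dense in $L^p$, and each extends from the graph of $u$ to some $\lambda$. So there is a finite-dimensional linear family $\lambda(e)$ for which
$$h(F[\mathbf p])\,\lambda(e)[\mathbf p]$$
is very regular at $x_0$. Give the $|G_{x_0}|$ frames equal weights and extend by zero. By Proposition 3(c), this perturbation is very regular near $x_0$. A finite sum of such perturbations proves (b). ∎

Call the sums just constructed *standard*. Their frames contain all marked points, and their functions $F$ vanish near all nodes and marked points.

Let $P$ be regular. Its *thickening* $T\subset E\times\mathcal Z$ is the union of the solution sets of its branches. We always shrink $T$ to a small open neighbourhood of $X=\{e=0\}$. Near $x\in X$ it equals $(\bigcup_\nu T_\nu)/G_x$. Thus $T$ is locally compact and Hausdorff, with $\dim T\le\delta$. Its nodal locus has dimension at most $\delta-2$.

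Let $q$ be the quotient map, and define near $x$
$$[T]=\frac1{|G_x|}\sum_\nu m_\nu\,q_*[T_\nu].\tag{2}$$
A nearby map $y$ has $|G_x|/|G_y|$ representatives in $\mathcal N_x$. So the germ of (2) at $(e,y)$ is given by the same formula with $G_y$ and $P_y$, and does not depend on $x$. By Lemma 1, these classes glue to $[T]\in H_\delta(T)$. Define
$$[X]=e^![T]\in H_d(X).$$

**Proposition 5.** *The class $[X]$ does not depend on the regular perturbation $P$.*

*Proof.* Let $P'$ be another one, and let $T''$ be the thickening of $P+P'$. Since each $\nu$ is regular, $e'$ is a fibrewise submersion on $T_{\nu+\nu'}$. Hence $e'^![T_{\nu+\nu'}]=[T_\nu]$.

Because $\sum m'_{\nu'}=1$, the identity $e'^![T'']=[T]$ holds locally. By Lemma 1 it holds globally. Thus $P+P'$ and $P$ give the same class. By symmetry, so do $P+P'$ and $P'$. ∎

## 5. The axioms

In this section the invariants are those of the class $[X]$ just defined.

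### 5.1 The first five axioms

*Effective* holds because $X$ is empty when $\omega(A)<0$. *Grading* and *Homology* follow from the definition. Relabelling the marked points transports regular perturbations and their oriented solution sets, so Proposition 5 gives *Symmetry*.

For $A=0$ the zero perturbation is regular, since $H^1(C,\mathcal O_C)=0$. So $[X]$ is the fundamental class of $M\times\overline{\mathcal M}_k$, which gives *Zero*.

### 5.2 Divisor and Fundamental class

Suppose $(A,k)\neq(0,3)$. Put $X=X_{A,k-1}$ and $X'=X_{A,k}$, and take a standard perturbation of $X$, with thickening $T$.

If $x'\in X'$ lies over $x\in X$, its domain is that of $x$ with at most one constant sphere inserted. The frames of our perturbation at $x$ are therefore frames at $x'$, and the same formulas define a perturbation of $X'$. It is regular, because inserting a constant sphere does not change the cokernel. Let $T'$ be its thickening.

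Choose slices for $x$ away from the image of $z_k$, and use them for $x'$ too. Domains near $x'$ are then parametrized by points $b'$ of the universal curve $\mathcal C\to B$.

If the forgetful map $C_{b'}\to C_b$ contracts a sphere, the perturbation vanishes on that sphere. A solution is holomorphic and nullhomologous there, hence constant. So solutions descend to $C_b$, and by elliptic regularity the descended maps are close to $x$. Conversely, solutions pull back. Thus the solution sets near $x'$ are the spaces $T_\nu\times_B\mathcal C$.

The group $G_{x'}$ is the stabilizer in $G_x$ of the added point. So, after shrinking, $T'$ is the universal curve over $T$. The projection $\pi:T'\to T$ is proper, and over a chart at $x$,
$$[T']=\frac1{|G_x|}\sum_\nu m_\nu\,q_*[T_\nu\times_B\mathcal C].$$
Over the locus $T^\circ$ of smooth domains, $T_\nu\times_B\mathcal C\to T_\nu$ is a sphere bundle, and $\mathrm{ev}_k$ has class $A$ on each fibre.

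For $a\in H^2(M)$, it follows that
$$\pi_*(\mathrm{ev}_k^*a\cap[T'])=\langle a,A\rangle\,[T]$$
over $T^\circ$. By Lemma 1 this holds on $T$. Apply $e^!$. Since $\pi_k\circ\mathrm{st}$ and $\mathrm{ev}_1,\dots,\mathrm{ev}_{k-1}$ factor through $\pi$, we obtain *Divisor*.

Next, $\pi_*[T']\in H_{\delta+2}(T)=0$. This gives *Fundamental class* for $k=3$.

For $k\ge4$, let $\Delta$ be the diagonal of $\overline{\mathcal M}_{k-1}$. We claim that
$$(\pi,\mathrm{st})_*[T']=(\mathrm{st}\times\pi_k)_\Delta^!\big([T]\times[\overline{\mathcal M}_k]\big)$$
in $H_{\delta+2}(T\times_{\overline{\mathcal M}_{k-1}}\overline{\mathcal M}_k)$. This fibre product has dimension at most $\delta+2$, and its part over $T\setminus T^\circ$ has dimension at most $\delta$. Over smooth curves, $\pi_k$ is a sphere bundle whose pullback to $T_\nu$ is $T_\nu\times_B\mathcal C$. So the two sides agree over $T^\circ$, and Lemma 1 proves the claim.

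Apply $e^!$ and pair with $\prod_{i<k}\mathrm{ev}_i^*\mathrm{PD}c_i\times\mathrm{PD}\beta$. On the right, integrating over $\overline{\mathcal M}_k$ against the diagonal class turns $\mathrm{PD}\beta$ into $\mathrm{st}^*\mathrm{PD}(\pi_{k*}\beta)$. This is *Fundamental class*.

### 5.3 Splitting

Return to $X=X_{A,k}$. Given $A=A_0+A_1$, let $\mathcal Y\subset\mathcal Z$ consist of the maps with a node separating $(S_0,A_0)$ from $(S_1,A_1)$. Put $Y=\mathcal Y\cap X$. Only finitely many of the sets $Y$ are nonempty.

On a holomorphic map this node is unique. Indeed, two such nodes would bound an unmarked subcurve of class zero, contradicting stability. Hence
$$Y=X_0\times_MX_1,\qquad X_i=X_{A_i,k_i+1},\qquad G_x=G_{x_0}\times G_{x_1}.$$
In a small chart at a point of $X$, the set $\mathcal Y$ is either empty or the preimage of the smooth divisor $B^Y\subset B$ where the node persists.

The construction (2) and Proposition 5 apply unchanged to $Y$, with branches restricted to $\mathcal Y$ and $B$ replaced by $B^Y$. They define a class $[Y]\in H_{d-2}(Y)$, which we compute in two ways.

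**By restriction from $X$.** Let $\Theta\subset\overline{\mathcal M}_k$ be the image of $\iota$. Its pullback to $B$ under the forgetful map is the reduced normal crossing divisor $\sum_YB^Y$ [Ke]. Since $T_\nu\cong B\times\mathbb R^l$, we get
$$\mathrm{st}_\Theta^![T_\nu]=\sum_Y[T_\nu\cap\mathcal Y].$$
Lemma 1, on the space $\mathrm{st}^{-1}(\Theta)\subset T$ of dimension at most $\delta-2$, makes this identity global. Applying $e^!$ gives
$$\mathrm{st}^!_\Theta[X]=\sum_{A_0+A_1=A}[Y].\tag{3}$$

**By a product perturbation.** Take standard perturbations of $X_0$ and $X_1$, with thickenings $T_0$ and $T_1$. In the frames for $X_0$, replace the attaching point by any marked point in $S_1$. On $\mathcal Y$, the new map $\phi_{\mathbf p}$ equals the old one on the $S_0$ side and collapses the other side. Do the same for $X_1$.

The resulting sum is a perturbation of $Y$ that perturbs the two sides separately. It is regular because the factors are very regular. Its solution sets are the transverse fibre products $T_{\nu_0}\times_MT_{\nu_1}$, and both weights and group orders multiply.

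By Lemma 1, its thickening has class $\mathrm{ev}_\Delta^!([T_0]\times[T_1])$. Here ev evaluates at the two attaching points and $\Delta\subset M\times M$ is the diagonal. Therefore
$$[Y]=\mathrm{ev}_\Delta^!([X_0]\times[X_1]).\tag{4}$$

Now pair (3) with $\prod_i\mathrm{ev}_i^*\mathrm{PD}c_i\cup\mathrm{st}^*(\mathrm{PD}\beta_0\times\mathrm{PD}\beta_1)$. By the projection formula, the left side becomes $GW_{A,k}(c;\iota_*(\beta_0\times\beta_1))$. On the right, use (4) and
$$\mathrm{PD}\Delta=\sum\eta^{rs}\,\mathrm{PD}h_r\times\mathrm{PD}h_s.$$
Reordering the $c_i$ produces the sign $\varepsilon$. This is *Splitting*.

## 6. Every atlas gives these invariants

We first recall the definition of the atlas invariants from [MW], [Mc1] and [Ca2, §§2, 5.1].

**Charts.** There is a finite open cover $X=\bigcup\mathcal F_i$, with vector spaces $E_i$, finite groups $\Gamma_i$, and linear families $\lambda_i(e_i)$ of inhomogeneous terms. These terms vanish near the nodes, so they extend locally to fields as in §3. Each $x\in\mathcal F_i$ has $|\Gamma_i|$ stabilizing frames $(z,w_i)$, the permitted labellings of its intersections with a slicing manifold. Each frame makes $\lambda_i$ a regular branch.

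Put $E_I=\bigoplus_{i\in I}E_i$ and $\Gamma_I=\prod_{i\in I}\Gamma_i$. The domain $U_I$ is a canonically oriented open set of isomorphism classes of solutions $p=(e_I,y,w_I)$ of
$$\bar\partial_Jv=\sum_{i\in I}\lambda_i(e_i)[z,w_i].$$
Its section is $s_I(p)=e_I$, and $s_I^{-1}(0)/\Gamma_I=\bigcap_{i\in I}\mathcal F_i$.

**Coordinate changes.** For $H\subset I$, forgetting $w_{I\setminus H}$ defines a $\Gamma_{I\setminus H}$-covering $\rho_{HI}$. Its domain is an open subset of $s_I^{-1}(E_H)$ containing $s_I^{-1}(0)$, and its image is open in $U_H$. We call $p$ and $\rho_{HI}(p)$ *related*.

**Reduction.** There are invariant precompact open sets $V_I\subset U_I$. Let $X_I$ and $\overline X_I$ be the images in $X$ of the zeros of $s_I$ in $V_I$ and in $\overline V_I$. The $X_I$ cover $X$. The sets $\overline X_H$ and $\overline X_I$ meet only if $H\subset I$ or $I\subset H$.

**Adapted perturbations.** These are maps $\mu_I:V_I\to E_I$ that agree at related points and make $s_I+\mu_I$ transverse to zero. They are strongly admissible: for $H\subsetneq I$, the map $\mu_I$ takes values in $E_H$ on a fixed open neighbourhood $N_{HI}$ of $\overline V_I\cap\rho_{HI}^{-1}(\overline V_H)$.

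**The cycle.** Glue the manifolds $Z_I=(s_I+\mu_I)^{-1}(0)$ along related points and take the Hausdorff quotient $Z$. This is a compact weighted branched manifold, whose fundamental class counts the sheets of $Z_I$ with weight $1/|\Gamma_I|$. The atlas class is the limit of $[Z]$ as $\sup|\mu|\to0$.

We may assume each $E_i$ has even dimension. Adding a trivial factor $\mathbb R$ to $E_i$ and to the corresponding charts leaves $Z$ unchanged.

**Proposition 6.** *For every sufficiently small adapted perturbation,*
$$(\mathrm{ev}\times\mathrm{st})_*[Z]=(\mathrm{ev}\times\mathrm{st})_*[X].$$

*Proof.* We build a thickening from the atlas's own terms $\lambda_i$. On it, $\mu$ becomes a small multivalued change of the function $e$.

**Step 1: cutoffs.** Put $O_i=X\setminus\bigcup_{H\not\ni i}\overline X_H$, an open subset of $\mathcal F_i$. These sets cover $X$: the $H$ with $x\in\overline X_H$ form a chain, and $x\in O_i$ for any $i$ in its least member.

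For $i\in I$, the $i$-th component $\mu_I^i$ vanishes outside the compact set
$$\Sigma_{I,i}=\overline V_I\setminus\bigcup_{H\subset I,\ i\notin H}N_{HI},$$
which does not depend on $\mu$. By the nesting property, the zeros of $s_I$ in $\Sigma_{I,i}$ lie over $O_i$.

By Lemma 4(a), choose functions $\chi_i\ge0$ that are positive at all these zeros, have germs along $X$ compactly supported in $O_i$, and satisfy $\sum\chi_i>0$ on $X$. For each $i$, give the $|\Gamma_i|$ branches $\chi_i\lambda_i(e_i)[z,w_i]$ equal weights. The sum over $i$ is a regular perturbation with parameter space $E=\bigoplus E_i$. Let $T$ be its thickening.

**Step 2: the thickening in the atlas charts.** Write $\chi e=(\chi_ie_i)_i$, and put
$$W_I=\{(e,p)\in E\times V_I:\ s_I(p)=\chi e,\ \ (e,y(p))\in T\}.$$
Let $q_I:W_I\to T$ be the projection. We claim that $X_I$ has an open neighbourhood $T_I\subset T$ over which:

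(i) $W_I$ is a manifold with $[W_I]=(s_I-\chi e)^![E\times U_I]$;

(ii) $q_I$ is proper and onto, and $[T]=|\Gamma_I|^{-1}q_{I*}[W_I]$;

(iii) every point of every $W_H$ is related to a point of $W_I$.

Fix $x\in X_I$. Near $x$ we have $\chi_j=0$ for $j\notin I$. Suppose $(e_n,p_n)\in W_H$ has image tending to $(0,x)$. By precompactness, a subsequence of $p_n$ converges to a zero $p\in\overline V_H$ over $x$.

First take $H=I$. The zeros over $x$ all lie in $V_I$. They correspond to the orbits of the free $G_x$-action on the $|\Gamma_I|$ labellings $w_I$. So over a neighbourhood of $(0,x)$, the space $W_I$ is the disjoint union of one solution set $T_\nu$ for each orbit. Now (ii) is formula (2). By regularity and Proposition 3(b), $s_I-\chi e$ is a fibrewise submersion, which gives (i).

For general $H$, the sets $H$ and $I$ are nested. If $H\subset I$, the lifts of $p$ under $\rho_{HI}$ lie in $V_I$, so $p_n$ lifts to $V_I$ for large $n$. If $I\subset H$, then $s_H(p_n)\in E_I$ for large $n$, so $\rho_{IH}(p_n)$ is eventually defined and lies in $V_I$. This proves (iii).

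Shrink $T$ so that the $T_I$ cover it. By compactness there is $c>0$ such that $\chi_i\ge c$ on $\Sigma_{I,i}\cap\{|s_I|<c\}$. Shrink $T$ so that $|\chi e|<c$.

Finally, intersect a compact neighbourhood of $X$ in $T$ with $\{|e|<\epsilon\}$, where $|e|\geq\epsilon>0$ on its frontier. Replacing $T$ by this open set makes $e:T\to\{|e|<\epsilon\}$ proper. None of these choices depends on $\mu$.

**Step 3: dividing by the cutoffs.** On $V_I\cap\{|s_I|<c\}$ define
$$g_I=(\mu_I^i/\chi_i)_i\in E,$$
setting a component to zero when its numerator is zero. Then $g_I$ is continuous, $\mu_I=\chi g_I$, and $|g_I|\le|\mu_I|/c$. The $g_I$ agree at related points.

Let $\hat T\subset T\times E$ be the union of the images of the maps $(q_I,g_I)$, and call its second coordinate $g$. By (iii), over $T_I$ it is the image of $W_I$ alone. Thus $\hat T$ is proper over $T$. Locally it is a finite union of graphs modulo a finite group, so $\dim\hat T\le\delta$.

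Over a nonempty overlap $T_H\cap T_I$, property (iii) shows that the indices are nested, say $H\subset I$. It also shows that $W_I\to W_H$ is there an oriented covering of degree $|\Gamma_I|/|\Gamma_H|$. By Lemma 1, the classes $|\Gamma_I|^{-1}(q_I,g_I)_*[W_I]$ glue to a class $[\hat T]$, and $[\hat T]$ projects to $[T]$.

**Step 4: the zero set.** For small $\mu$, the set $Z_I$ is close to the compact set $\overline V_I\cap s_I^{-1}(0)$, near which $\chi_j=0$ for $j\notin I$. Hence $(-g_I(p),y(p))\in T$ for all $p\in Z_I$. So $p\mapsto(-g_I(p),p)$ identifies $Z_I$ with $\{e+g_I=0\}\subset W_I$.

The maps
$$\big(s_I-\chi e+\tau\chi(e+g_I),\ \ e+g_I\big),\qquad 0\le\tau\le1,$$
all have the same zero set. At $\tau=1$ the map is $(s_I+\mu_I,\ e+g_I)$. Together with (i), this gives $(e+g_I)^![W_I]=[Z_I]$ over $T_I$.

These identifications induce a continuous map $\kappa:Z\to\{e+g=0\}\subset\hat T$. The target is locally a finite union of closed $d$-dimensional submanifolds modulo a finite group, so it has dimension at most $d$. By (iii), the part of $Z$ over $T_I$ is covered by $Z_I$. Therefore
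$$\kappa_*[Z]=(e+g)^![\hat T]$$
holds over each $T_I$, and hence globally by Lemma 1.

For small $\mu$ we have $|g|\le\epsilon/2$. The zeros of $e+\tau g$, for $0\le\tau\le1$, then stay in the compact set $\{|e|\le\epsilon/2\}\subset\hat T$. So $(e+g)^![\hat T]$ and $e^![\hat T]$ agree in the homology of that set. The second class projects to $e^![T]=[X]$. Pushing forward by $\mathrm{ev}\times\mathrm{st}$ completes the proof. ∎

By Proposition 6, the invariants of any Gromov–Witten Kuranishi atlas are those of $[X]$. By §5 they satisfy all eight axioms. This proves the Theorem. ∎
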